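\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{nota}{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\I}{\tilde I}
\newcommand{\f}{{}_0F_1}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\title[The generalized Hartman--Watson law in every size]{The Generalized Hartman--Watson Law in Every Size: Density and Infinite Divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We compute the density of the generalized Hartman--Watson law for real and complex Wishart processes of any size $m$. We prove that this law is a generalized gamma convolution, hence infinitely divisible and bell-shaped, and we give its L\'evy measure. Both results extend to every positive Jack parameter. The main tool is a Lee--Yang theorem for the Bessel function of matrix argument, viewed as a function of its index. We also show that infinite divisibility can fail if one conditions on the eigenvalues only, and we compute the density of the first hitting time of the singular matrices for every $m$.

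\smallskip\noindent
{\bf Key Words}: Dunkl kernel, generalized gamma convolution, generalized Hartman--Watson law, Laguerre process, Lee--Yang theorem.
\end{abstract}
\maketitle

\section{Introduction}
The Wishart process (Bru 1991) and its Hermitian analogue, the Laguerre process (K\"onig and O'Connell 2001, Demni 2007), solve the equation
\[
dX_t=\sqrt{X_t}\,dB_t+dB_t^{\star}\sqrt{X_t}+2(q+\nu)\,\mathrm{Id}\,dt,\qquad X_0=x>0,\qquad q:=1+k(m-1).
\]
Here $B$ is an $m\times m$ Brownian matrix, real if $k=1/2$ and complex if $k=1$, and $\nu>-1$ is the index. Let $Q_x^{(\nu)}$ be the law of $X$. The \emph{generalized Hartman--Watson law} is the law of $A_t:=\int_0^t\tr(X_s^{-1})\,ds$ under $Q_x^{(0)}(\,\cdot\mid X_t=y)$. Donati-Martin, Doumerc, Matsumoto and Yor (2004) in the real case, and Demni (2007) in the complex case, showed that for $\nu\ge0$
\begin{equation}\label{LT}
Q_x^{(0)}\big(e^{-\nu^2A_t/2}\mid X_t=y\big)=\frac{\I_\nu(z)}{\I_0(z)},\qquad
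\I_\nu(z):=\frac{(\det z)^{\nu/2}}{\Gamma_m(\nu+q)}\,\f(\nu+q;z),
\end{equation}
where $z=xy/4t^2$. The function $\I_\nu$ depends only on the eigenvalues of $z$. Through Jack polynomials it is defined for every $k>0$ (see the Appendix).

For $m=1$ one recovers the law of Hartman and Watson (1974). Hartman (1976) proved that it is infinitely divisible and Yor (1980) found its density. Demni (2007) inverted \eqref{LT} for complex matrices of size $2$, found the density of $T_0:=\inf\{t:\det X_t=0\}$ in the same case, and left the general size open. Leung (2020) extended \eqref{LT} to other Wishart bridges. We know of no earlier density formula for $m\ge3$ or for real matrices, and of no result on infinite divisibility for $m\ge2$.

We treat all $m\ge1$, all $k>0$ and all $z>0$. Our main result (Theorems \ref{GGC} and \ref{DEN}) is that the law has the density
\[
f(v)=-\frac{1}{\pi\I_0(z)}\int_0^\infty\tau e^{-\tau^2v/2}\,\Im\I_{i\tau}(z)\,d\tau,
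\]
and that
\[
\frac{\I_\nu(z)}{\I_0(z)}=\exp\Big(-\frac1\pi\int_0^\infty\log\Big(1+\frac{\nu^2}{\tau^2}\Big)u(\tau)\,d\tau\Big)
\]
for an explicit \emph{positive} function $u$. The second formula is the deeper one. When $m=1$, infinite divisibility comes from a first passage decomposition of a linear diffusion, which is not available for matrices. Instead we identify $\I_\nu$ and $\I_{\nu+1}$ with two partition functions of a ferromagnetic spin system whose magnetic field is $\nu+1/2$, and we use the method of Lee and Yang (1952).

The paper is organized as follows. Section 2 derives the spin system, and Section 3 proves the Lee--Yang theorem for $\I_\nu$. Section 4 contains the results on the generalized Hartman--Watson law. In Section 5 we show that they do not survive conditioning on the eigenvalues only. Section 6 gives the density of $1/(2T_0)$ for every $m$, and Section 7 lists what remains open. The Appendix states the known facts on special functions that we use.

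\section{A differential system for the Bessel function}
Fix $m\ge1$, $k>0$ and $z=(z_1,\dots,z_m)\in(0,\infty)^m$. Write $\I_\nu=\I_\nu(z)$, $\lambda_i=2\sqrt{z_i}$ and $[m]=\{1,\dots,m\}$. For $\Re\nu\ge-1/2$ consider the system, indexed by the subsets $S\subset[m]$,
\begin{equation}\label{SYS}
r\Psi_S'(r)=r\sum_{i=1}^m\lambda_i\Psi_{S\triangle\{i\}}(r)-c_S\Psi_S(r),\qquad \Psi_S(0)=\mathbf 1_{\{S=\emptyset\}},
\end{equation}
where $c_S:=(2\nu+1)|S|+2k|S|(m-|S|)$. The Taylor coefficients of a solution satisfy
\begin{equation}\label{REC}
(n+c_S)\Psi_S^{(n)}=\sum_i\lambda_i\Psi^{(n-1)}_{S\triangle\{i\}},\qquad n\ge1.
\end{equation}
Since $\Re c_S\ge0$, we get $|\Psi_S^{(n)}|\le(\sum_i\lambda_i)^n/n!$. So \eqref{SYS} has exactly one entire solution, and its Taylor coefficients are rational in $\nu$.

\begin{pro}\label{ID}
For $\Re\nu\ge-1/2$ and $N_\nu:=(\det z)^{\nu/2}/\Gamma_m(\nu+q)$,
\[
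\I_\nu=N_\nu\,\Psi_\emptyset(1),\qquad \I_{\nu+1}=N_\nu\,\Psi_{[m]}(1).
\]
\end{pro}

The proof uses the Dunkl operators $T_i$ of type $B_m$ with multiplicities $(k_0,k)$, recalled in the Appendix. Restricting the Dunkl kernel to a ray is an idea of de Jeu (1993). The next lemma is a case of the shift principle of Opdam (1993), and we include a direct proof. Let $T_i^+$ be the operators with multiplicities $(k_0+1,k)$, and let $\Pi(\xi)=\xi_1\cdots\xi_m$.

\begin{lem}\label{SH}
If $h$ is entire and even in each variable, then so is $(T_i^+)^2h$, and $T_i^2(\Pi h)=\Pi\,(T_i^+)^2h$.
\end{lem}
\begin{proof}
Put
\[
D_ih=\frac{\partial_ih}{\xi_i}+2k\sum_{j\ne i}\frac{h-h\circ\sigma_{ij}}{\xi_i^2-\xi_j^2}.
\]
This function is entire, even in each variable, and independent of $k_0$. The definition of $T_i$ gives
\begin{align*}
T_ih&=\xi_iD_ih, & T_i(\xi_ih)&=(2k_0-1)h+D_i(\xi_i^2h),\\
T_i(\Pi h)&=\frac{\Pi}{\xi_i}\big((2k_0+1)h+\xi_i^2D_ih\big), & T_i\Big(\frac{\Pi}{\xi_i}h\Big)&=\Pi\,D_ih.
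\end{align*}
By the first line with $k_0+1$ in place of $k_0$, we have $(T_i^+)^2h=(2k_0+1)D_ih+D_i(\xi_i^2D_ih)$. By the second line, $T_i^2(\Pi h)$ is $\Pi$ times the same expression.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ID}]
It suffices to show that
\begin{equation}\label{TWO}
\Psi_\emptyset(r)=\f(\nu+q;r^2z),\qquad \Psi_{[m]}(r)=\frac{N_{\nu+1}}{N_\nu}\,r^m\,\f(\nu+1+q;r^2z).
\end{equation}
All Taylor coefficients in \eqref{TWO} are rational in $\nu$, so we may assume that $\nu$ is real. Take $k_0=\nu+1/2\ge0$. Let $E$ be the Dunkl kernel and put $e_\epsilon(r)=E(r\epsilon,\lambda)$ for $\epsilon\in\{\pm1\}^m$. We have
\[
\sum_i\xi_iT_ih=\sum_i\xi_i\partial_ih+k_0\sum_i(h-h\circ\sigma_i)+k\sum_{i<j}(2h-h\circ\sigma_{ij}-h\circ\sigma_{ij}^+).
\]
One of the reflections $\sigma_{ij},\sigma^+_{ij}$ fixes $\epsilon$, and the other changes the signs of both $\epsilon_i$ and $\epsilon_j$. Let $\epsilon^i$ and $\epsilon^{ij}$ denote $\epsilon$ with the indicated signs changed. Since $T_iE=\lambda_iE$, we obtain
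\[
re_\epsilon'+k_0\sum_i(e_\epsilon-e_{\epsilon^i})+k\sum_{i<j}(e_\epsilon-e_{\epsilon^{ij}})=r\langle\epsilon,\lambda\rangle e_\epsilon .
\]
Multiply by $\prod_{i\in S}\epsilon_i$ and average over $\epsilon$. The averages satisfy \eqref{SYS}, so that
\[
\Psi_S=2^{-m}\sum_\epsilon e_\epsilon\prod_{i\in S}\epsilon_i .
\]
In particular $\Psi_\emptyset(r)=J(r\mathbf 1,\lambda)$, and the first identity in \eqref{TWO} is \eqref{JB}.

For $w$ in the group $W$ of signed permutations, let $\chi(w)$ be the product of its signs. Put $K(\xi)=|W|^{-1}\sum_w\chi(w)E(w\xi,\lambda)$, so that $\Psi_{[m]}(r)=K(r\mathbf 1)$. The function $K$ is symmetric and odd in each variable. Hence $K=\Pi H$ with $H$ entire and $W$-invariant. Every $W$-invariant polynomial $p$ is a polynomial in $\xi_1^2,\dots,\xi_m^2$, and $p(T)K=p(\lambda)K$. Lemma \ref{SH} therefore gives $p(T^+)H=p(\lambda)H$. So $H$ is a multiple of the function $J(\cdot,\lambda)$ with multiplicities $(k_0+1,k)$, and by \eqref{JB}
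\[
\Psi_{[m]}(r)=H(0)\,r^m\,\f(\nu+1+q;r^2z).
\]
Finally, \eqref{REC} shows that $\Psi_S^{(n)}=0$ for $n<|S|$ and that $\Psi_S^{(|S|)}=b_{|S|}\prod_{i\in S}\lambda_i$, where $b_0=1$ and $2(\nu+1+k(m-n))\,b_n=b_{n-1}$. Thus
\[
H(0)=\sqrt{\det z}\,\prod_{j=0}^{m-1}(\nu+1+kj)^{-1}=N_{\nu+1}/N_\nu.\qedhere
\]
\end{proof}

\section{A Lee--Yang theorem}
The system \eqref{SYS} describes $m$ spins with a ferromagnetic coupling $k$, a magnetic field $\nu+1/2$ and transverse fields $\lambda_i$. We locate its zeros by the contraction method of Asano (1970); see also Suzuki and Fisher (1971).

Let $\D$ be the open unit disc. Let $\mathcal P$ be the set of polynomials $\sum_{S\subset[m]}p_Sw^S$, where $w^S=\prod_{i\in S}w_i$, that have no zero in $\D^m$. Define linear operators by
\[
F_iw^S=w^{S\triangle\{i\}},\qquad G_iw^S=\mathbf 1_{\{i\in S\}}w^S,\qquad G_{ij}w^S=\mathbf 1_{\{|S\cap\{i,j\}|=1\}}w^S.
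\]

\begin{lem}\label{PRES}
The set $\mathcal P$ is preserved by $e^{sF_i}$ and $e^{-sG_{ij}}$ for $s\ge0$, and by $e^{-sG_i}$ for $\Re s\ge0$.
\end{lem}
\begin{proof}
The operator $e^{-sG_i}$ replaces $w_i$ by $e^{-s}w_i$. The operator $e^{sF_i}$ replaces $w_i$ by
\[
\frac{w_i\cosh s+\sinh s}{\cosh s+w_i\sinh s}\in\D
\]
and multiplies the result by the denominator, which has no zero in $\D$. Both therefore preserve $\mathcal P$.

For $G_{ij}$ we use Asano's contraction: if $a+bv+b'v'+cvv'$ has no zero in $\D^2$, then $a+cw$ has no zero in $\D$. Indeed $a+(b+b')w+cw^2$ has no zero in $\D$, so $a\ne0$ and $|c|\le|a|$.

Let $\theta=e^{-s}$. The polynomial $L(v_i,v_j)=(1+\theta v_i)+v_j(\theta+v_i)$ has no zero in $\D^2$, because $1+\theta v_i\ne0$ and $|\theta+v_i|\le|1+\theta v_i|$ on $\D$. For $P\in\mathcal P$, form the product $P(w)L(v_i,v_j)$. Contract the pair $(w_i,v_i)$, then the pair $(w_j,v_j)$, keeping the other variables fixed in $\D$. The result is $e^{-sG_{ij}}P$.
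\end{proof}

\begin{teo}\label{LY}
For all $m\ge1$, $k>0$, $z\in(0,\infty)^m$ and $\Re\nu\ge-1/2$,
\[
\I_\nu(z)\neq0\qquad\text{and}\qquad|\I_{\nu+1}(z)|\le|\I_\nu(z)|.
\]
\end{teo}
\begin{proof}
Put $P_r(w)=\sum_S\Psi_S(r)w^S$. Then \eqref{SYS} reads
\[
\frac{d}{dr}P_r=\Big(\sum_i\lambda_iF_i-\frac{2\nu+1}{r}\sum_iG_i-\frac{2k}{r}\sum_{i<j}G_{ij}\Big)P_r .
\]
As $r\to0$, $P_r\to1$ uniformly on $\D^m$. Hence $P_{r_0}\in\mathcal P$ for some $r_0\in(0,1)$.

On $[r_0,1]$ we have a finite-dimensional linear equation with smooth coefficients. By the Lie product formula, its propagator is a limit of finite products of the operators in Lemma \ref{PRES}. So $P_1$ is a limit of elements of $\mathcal P$. Moreover $P_1\not\equiv0$, since the propagator is invertible. By Hurwitz's theorem, $P_1\in\mathcal P$.

In particular, the polynomial $P_1(w,\dots,w)=\Psi_\emptyset(1)+\dots+\Psi_{[m]}(1)w^m$ has no zero in $\D$. This forces $\Psi_\emptyset(1)\ne0$ and $|\Psi_{[m]}(1)|\le|\Psi_\emptyset(1)|$. Now apply Proposition \ref{ID}.
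\end{proof}

\begin{nota}
For $m=1$ and real $\nu$, this is the inequality of Soni (1965). The bound $-1/2$ cannot be lowered, since $I_{\nu+1}(r)/I_\nu(r)=1-(2\nu+1)/(2r)+O(r^{-2})$ as $r\to\infty$. The next section needs exactly this half-plane.
\end{nota}

\section{Generalized Hartman--Watson law}
\subsection{Infinite divisibility}
A law on $[0,\infty)$ is a \emph{generalized gamma convolution} if its Laplace transform has the form
\[
p\mapsto\exp\Big(-bp-\int_{(0,\infty)}\log(1+p/s)\,U(ds)\Big)
\]
with $b\ge0$ and $U$ a positive measure. Every finite function of this form is the Laplace transform of a self-decomposable law (Bondesson 1992). Define
\begin{equation}\label{U}
u(\tau):=\frac\pi2\int_{\R}\log\left|\frac{\I_{-1/2+is}}{\I_{1/2+is}}\right|\frac{ds}{\cosh^2\pi(s-\tau)},\qquad\tau\in\R.
\end{equation}

\begin{teo}\label{GGC}
Let $m\ge1$, $k>0$ and $z\in(0,\infty)^m$. The function $u$ is continuous, even and strictly positive, and $u(\tau)=m\log|\tau|+O(1)$ as $|\tau|\to\infty$. For $\nu\ge0$,
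\begin{equation}\label{THO}
\frac{\I_\nu(z)}{\I_0(z)}=\exp\Big(-\frac1\pi\int_0^\infty\log\Big(1+\frac{\nu^2}{\tau^2}\Big)u(\tau)\,d\tau\Big).
\end{equation}
Hence $\I_\nu/\I_0=\int e^{-\nu^2v/2}\,\eta_z(dv)$ for a generalized gamma convolution $\eta_z$. This law is infinitely divisible, with no drift and with L\'evy measure
\[
\frac1{\pi v}\Big(\int_0^\infty e^{-\tau^2v/2}u(\tau)\,d\tau\Big)dv,\qquad v>0.
\]
For $k=1/2$ and $k=1$, $\eta_z$ is the generalized Hartman--Watson law.
\end{teo}
\begin{proof}
By Theorem \ref{LY}, the function $\Lambda(\nu):=-\log(\I_\nu/\I_0)$ has a holomorphic branch near the half-plane $\Re\nu\ge-1/2$ that is real on the real axis. By \eqref{EST} and Cauchy's inequality, the logarithmic derivative of $\nu\mapsto\f(\nu+q;z)$ is bounded at infinity in this half-plane. Stirling's formula then gives
\begin{equation}\label{GROW}
\Lambda'(\nu)=m\log|\nu|+O(1),\qquad|\nu|\to\infty,\quad\Re\nu\ge-1/2.
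\end{equation}

\emph{Step 1.} Theorem \ref{LY} controls a finite difference of $\Lambda$, and we need to control its derivative. We use a classical kernel from the calculus of finite differences. Fix $\tau\in\R$. In the strip $|\Re\zeta|\le1/2$, the function
\[
\zeta\mapsto\frac{\pi^2\Lambda(\zeta)}{\sin^2\pi(\zeta-i\tau)}
\]
has a single pole, at $i\tau$, with residue $\Lambda'(i\tau)$. By \eqref{GROW} it decays exponentially at infinity. On both edges $\zeta=\pm1/2+is$, the denominator equals $\cosh^2\pi(s-\tau)$. The residue theorem gives
\[
\Lambda'(i\tau)=\frac\pi2\int_\R\frac{\Lambda(1/2+is)-\Lambda(-1/2+is)}{\cosh^2\pi(s-\tau)}\,ds.
\]
Taking real parts, we find $u(\tau)=\Re\Lambda'(i\tau)$. So $u$ is continuous and even, and it has the stated growth. The logarithm in \eqref{U} is nonnegative by Theorem \ref{LY}, and it tends to infinity with $|s|$ by \eqref{GROW}. Hence $u>0$.

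\emph{Step 2.} Fix $\nu>0$ and integrate $2\nu\Lambda'(\zeta)/(\zeta^2-\nu^2)$ over the boundary of a large half-disc in $\Re\zeta\ge0$. By \eqref{GROW}, the contribution of the arc tends to $0$. Since $\Lambda'(i\tau)+\Lambda'(-i\tau)=2u(\tau)$, we get
\[
\Lambda'(\nu)=\frac1{2\pi}\int_\R\frac{2\nu\,\Lambda'(i\tau)}{\nu^2+\tau^2}\,d\tau=\frac1\pi\int_0^\infty\frac{2\nu}{\nu^2+\tau^2}\,u(\tau)\,d\tau .
\]
Integrating from $0$ to $\nu$ proves \eqref{THO}. The L\'evy measure is read off from
\[
\log\Big(1+\frac{\nu^2}{\tau^2}\Big)=\int_0^\infty(1-e^{-\nu^2v/2})\,e^{-\tau^2v/2}\,\frac{dv}{v}.
\]
The last assertion of the theorem follows from \eqref{LT}.
\end{proof}

\subsection{The density}
\begin{teo}\label{DEN}
For all $m\ge1$, $k>0$ and $z\in(0,\infty)^m$, the law $\eta_z$ has a density $f$ of class $C^\infty$ on $\R$. For $v>0$,
\begin{equation}\label{F1}
f(v)=-\frac{1}{\pi\I_0(z)}\int_0^\infty\tau e^{-\tau^2v/2}\,\Im\I_{i\tau}(z)\,d\tau .
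\end{equation}
\end{teo}
\begin{proof}
By \eqref{EST} and Stirling's formula, there is a constant $C$ such that
\begin{equation}\label{DEC}
|\I_\nu|\le C\exp\big(-m\,\Re\nu\,\log(2+|\nu|)+C|\nu|\big),\qquad\Re\nu\ge0.
\end{equation}
By analytic continuation, the characteristic function of $\eta_z$ is given by the values of $\I_\nu/\I_0$ on the rays $\arg\nu=\pm\pi/4$. By \eqref{DEC} it decays faster than any power. So $f$ exists and is smooth, and Fourier inversion gives
\[
f(v)=\frac1{2\pi i\,\I_0}\int e^{\nu^2v/2}\,\I_\nu\,\nu\,d\nu ,
\]
where the path consists of these two rays, oriented upwards.

For $v>0$ we may rotate the rays onto the imaginary axis. Indeed, when $\pi/4\le|\arg\nu|\le\pi/3$ we have $|e^{\nu^2v/2}|\le1$, and $\I_\nu$ decays faster than exponentially. When $\pi/3\le|\arg\nu|\le\pi/2$ we have $|e^{\nu^2v/2}|\le e^{-|\nu|^2v/4}$ and $|\I_\nu|\le Ce^{C|\nu|}$. Therefore
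\begin{equation}\label{F0}
f(v)=\frac{i}{2\pi\I_0}\int_\R\tau e^{-\tau^2v/2}\,\I_{i\tau}\,d\tau .
\end{equation}
This is \eqref{F1}, because $\I_{-i\tau}$ is the conjugate of $\I_{i\tau}$.
\end{proof}

\begin{cor}
For every $n\ge0$, the derivative $f^{(n)}$ changes sign exactly $n$ times. In particular $f$ is unimodal. Moreover
\[
f(v)\sim\frac{u(0)}{\sqrt{2\pi v^3}}\quad(v\to\infty),\qquad u(0)=-\partial_\nu\log\I_\nu(z)\big|_{\nu=0}>0 .
\]
\end{cor}
\begin{proof}
Kwa\'snicki (2020, Corollary 1.2) proved that every smooth density of a generalized gamma convolution has this pattern of sign changes. For the tail, note that $\Im\I_{i\tau}/\I_0\sim-u(0)\tau$ as $\tau\to0$, and that $|\Im\I_{i\tau}|\le C'\tau e^{C\tau}$ for $\tau\ge0$. Substitute $\tau=s/\sqrt v$ in \eqref{F1} and use dominated convergence.
\end{proof}

In the complex case there is also a formula with an elementary integrand. It extends to every size the formulas of Yor (1980) for $m=1$ and Demni (2007) for $m=2$. Let $\mathcal C$ be the polygonal path through $\infty-i\pi$, $-i\pi$, $i\pi$, $\infty+i\pi$, in this order.

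\begin{pro}
Let $k=1$ and let the $\lambda_i=2\sqrt{z_i}$ be distinct. Put $\Sigma=w_1+\dots+w_m$ and $\Delta=\det\big(\lambda_i^{m-j}I_{m-j}(\lambda_i)\big)_{i,j}$. Then, for $v>0$,
\[
f(v)=\frac{1}{(2\pi i)^m\Delta\sqrt{2\pi v^3}}\int_{\mathcal C^m}\Sigma\,e^{-\Sigma^2/2v}\prod_{i<j}\big(\lambda_ie^{-w_i}-\lambda_je^{-w_j}\big)\prod_{i=1}^me^{\lambda_i\cosh w_i}\,dw_i .
\]
\end{pro}
\begin{proof}
By \eqref{GR}, $\I_\nu/\I_0=\Delta^{-1}\det(\lambda_i^{m-j}I_{\nu+m-j}(\lambda_i))$. In row $i$ insert Schl\"afli's integral
\[
I_\mu(\lambda_i)=\frac1{2\pi i}\int_{\mathcal C}e^{\lambda_i\cosh w_i-\mu w_i}\,dw_i,\qquad\mu\in\mathbb C .
\]
The remaining determinant is of Vandermonde type, so
\[
\frac{\I_\nu}{\I_0}=\frac1{(2\pi i)^m\Delta}\int_{\mathcal C^m}e^{-\nu\Sigma}\prod_{i<j}\big(\lambda_ie^{-w_i}-\lambda_je^{-w_j}\big)\prod_ie^{\lambda_i\cosh w_i}\,dw_i .
\]
Insert this in \eqref{F0}. Fubini's theorem applies because $|e^{-i\tau\Sigma}|\le e^{m\pi|\tau|}$. To conclude, use
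\[
\frac i{2\pi}\int_\R\tau e^{-\tau^2v/2-i\tau\Sigma}\,d\tau=\frac{\Sigma\,e^{-\Sigma^2/2v}}{\sqrt{2\pi v^3}}.\qedhere
\]
\end{proof}

\section{Conditioning on the eigenvalues}
Since $A_t$ depends only on the eigenvalue process, one may expect Theorem \ref{GGC} to hold for the bridges of that process too. This is false. Take $k=1$ and, by scaling, $t=1/2$. Let $\eta_{x,y}$ be the law of $A_t$ under $Q_x^{(0)}$, given that $X_t$ has the same spectrum as $y$.

\begin{teo}\label{NEG}
For every $m\ge3$ there are $x,y>0$ such that $\eta_{x,y}$ is not a generalized gamma convolution. For every sufficiently large $m$ there are $x,y>0$ such that $\eta_{x,y}$ is not infinitely divisible. In both cases $(x,y)$ can be chosen anywhere in a nonempty open set.
\end{teo}
\begin{proof}
The density of $X_t$ at $y$ is proportional to $e^{-\tr y}\I_0(xy)$ (Demni 2007, Corollary 3). By \eqref{LT}, the Laplace transform of $\eta_{x,y}$ at $\nu^2/2$ is therefore
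\[
\frac{\Gamma_m(m)\det(xy)^{\nu/2}}{\Gamma_m(\nu+m)}\,\frac{\Phi(\nu;x,y)}{\Phi(0;x,y)},\qquad\Phi(\nu;x,y):=\int_{U(m)}\f(\nu+m;xUyU^\star)\,dU .
\]
If $\eta_{x,y}$ is a generalized gamma convolution, then $\Phi$ has no zero in $\Re\nu>0$. If $\eta_{x,y}$ is infinitely divisible, then $\Phi$ has no zero in $|\arg\nu|<\pi/4$.

The function $\Phi$ is holomorphic in $\nu$, is not identically zero, and depends continuously on the nonnegative matrices $x,y$. By Hurwitz's theorem, a zero in an open sector persists under small perturbations of $(x,y)$. So it is enough to find a zero for $x=Re$ and $y=e$, where $R>0$ and $e=\mathrm{diag}(1,0,\dots,0)$.

In that case $xUyU^\star$ has at most one nonzero eigenvalue, namely $RZ$ with $Z=|U_{11}|^2$. The variable $Z$ has density $(m-1)(1-b)^{m-2}$ on $(0,1)$. As $R\to\infty$, locally uniformly in $\Re\zeta>0$,
\[
\Phi(R/\zeta;Re,e)=\sum_{n\ge0}\frac{R^n\,\mathbb E Z^n}{n!\,(R/\zeta+m)_n}\longrightarrow M_m(\zeta):=\mathbb Ee^{\zeta Z}=\frac{(m-1)!}{\zeta^{m-1}}\Big(e^\zeta-\sum_{n=0}^{m-2}\frac{\zeta^n}{n!}\Big).
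\]
By Hurwitz's theorem again, it suffices to find zeros of $M_m$ in the two sectors.

Let $m\ge3$. The last bracket is $e^\zeta$ minus a nonconstant polynomial, so it has infinitely many zeros by Hadamard's factorization theorem. Only finitely many of them lie in $\Re\zeta\le0$, where $|e^\zeta|\le1$. This proves the first claim.

For the second claim we use the phase transition argument of Yang and Lee (1952). The disc $|\zeta-1|<1/2$ lies in the sector $|\arg\zeta|<\pi/4$. Suppose that $M_m(m\zeta)$ has no zero in this disc for infinitely many $m$. For these $m$, the roots $M_m(m\zeta)^{1/m}$ that are positive on the real axis are holomorphic and bounded by $e^{3/2}$. So a subsequence converges to a holomorphic function. By Laplace's method, for real $\zeta$ the limit is
\[
\max_{0\le b\le1}(1-b)e^{\zeta b}=\begin{cases}1,&\zeta\le1,\\ e^{\zeta-1}/\zeta>1,&\zeta>1.\end{cases}
\]
This contradicts the identity theorem.
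\end{proof}

\section{The Law of $T_0$}
Let $k\in\{1/2,1\}$, $0<\nu<1$ and $S_0:=1/(2T_0)$. We start from the tail formula of Donati-Martin et al. (2004) and Demni (2007, Proposition 7). After Kummer's transformation it reads
\begin{equation}\label{TAIL}
Q_x^{(-\nu)}(S_0<s)=\frac{\Gamma_m(q)}{\Gamma_m(\nu+q)}\det(sx)^\nu e^{-s\tr x}\,{}_1F_1(q;\nu+q;sx).
\end{equation}
For a partition $\kappa$, put $\ell_j=\kappa_j+k(m-j)$ and $\gamma_\kappa=(q)_\kappa/(\nu+q)_\kappa$.

\begin{pro}\label{T0}
For every $m\ge1$, the density of $S_0$ under $Q_x^{(-\nu)}$ is given by the series of positive terms
\[
g(s)=\frac{\nu\,\Gamma_m(q)}{s\,\Gamma_m(\nu+q)}\det(sx)^\nu e^{-s\tr x}\sum_{\kappa:\ \kappa_m=0}\gamma_\kappa\prod_{j=1}^{m-1}\Big(1+\frac k{\ell_j}\Big)\frac{C_\kappa(sx)}{|\kappa|!}.
\]
\end{pro}
\begin{proof}
Applying $s\,d/ds$ to \eqref{TAIL} replaces the function ${}_1F_1$ by
\[
\sum_\kappa\gamma_\kappa\big(m\nu+|\kappa|-\tr(sx)\big)\frac{C_\kappa(sx)}{|\kappa|!}.
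\]
Put $R_i=\prod_{j\ne i}(\ell_i-\ell_j-k)/(\ell_i-\ell_j)$. If $\kappa-e_i$ is a partition, then $\gamma_{\kappa-e_i}/\gamma_\kappa=(\nu+\ell_i)/\ell_i$. Otherwise, either $i<m$ and $R_i=0$, or $i=m$ and $\ell_m=0$. By the Pieri formula \eqref{PIE}, the coefficient of $\gamma_\kappa C_\kappa(sx)/|\kappa|!$ is thus
\begin{equation}\label{COEF}
m\nu+|\kappa|-\sum_{i:\ \ell_i\ne0}(\nu+\ell_i)R_i .
\end{equation}
Now expand both sides of
\[
\prod_j\frac{w-\ell_j-k}{w-\ell_j}=1-k\sum_i\frac{R_i}{w-\ell_i}
\]
at $w=\infty$. This gives $\sum_iR_i=m$ and $\sum_i\ell_iR_i=|\kappa|$. So \eqref{COEF} vanishes if $\kappa_m>0$. If $\kappa_m=0$, it equals $\nu R_m=\nu\prod_{j<m}(1+k/\ell_j)$.
\end{proof}

\begin{nota}
For $m=1$ this is a gamma density. For $m=2$ and $k=1$, the sum is
\[
\sum_{n\ge0}\frac{(n+2)\,s^n}{(\nu+2)_n}\,\frac{x_1^{n+1}-x_2^{n+1}}{x_1-x_2},
\]
where $x_1,x_2$ are the eigenvalues of $x$. This is the series expansion of Demni's formula.
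\end{nota}

\section{Conclusion}
For every size and every Jack parameter, the generalized Hartman--Watson law has an explicit density and is a generalized gamma convolution. Theorem \ref{NEG} shows that it is essential to condition on the whole matrix. We have not decided whether $\eta_{x,y}$ is always a generalized gamma convolution when $m=2$. Nor have we found the smallest $m$ for which it can fail to be infinitely divisible.

\section{Appendix: special functions}
\subsection{The hypergeometric series}
Partitions $\kappa$ have at most $m$ parts. Let $C_\kappa$ be the Jack polynomials of parameter $1/k$, normalized by $\sum_{|\kappa|=n}C_\kappa(z)=(\tr z)^n$. Their coefficients are nonnegative (Knop and Sahi 1997). We set
\[
(c)_\kappa=\prod_{j=1}^m(c-k(j-1))_{\kappa_j},\qquad\Gamma_m(c)=\prod_{j=1}^m\Gamma(c-k(j-1)),
\]
omitting from $\Gamma_m$ the usual power of $\pi$, and
\[
\f(c;z)=\sum_\kappa\frac{C_\kappa(z)}{(c)_\kappa|\kappa|!},\qquad{}_1F_1(b;c;z)=\sum_\kappa\frac{(b)_\kappa C_\kappa(z)}{(c)_\kappa|\kappa|!}.
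\]
Each of the $|\kappa|$ linear factors of $(\nu+q)_\kappa$ has the form $\nu+1+b$ with $b\ge0$. Hence
\begin{equation}\label{EST}
|\f(\nu+q;z)-1|\le e^{\tr z/|\nu+1|}-1,\qquad\Re\nu>-1,\quad z\ge0.
\end{equation}
With $\ell_i$ and $R_i$ as in Section 6, the Pieri formula (Lassalle 1990) reads
\begin{equation}\label{PIE}
\tr(z)\frac{C_\mu(z)}{|\mu|!}=\sum_{i}\ell_i(\mu+e_i)\,R_i(\mu+e_i)\,\frac{C_{\mu+e_i}(z)}{(|\mu|+1)!},
\end{equation}
where the sum runs over the $i$ such that $\mu+e_i$ is a partition. For $k=1$, the determinantal formula of Gross and Richards (1989) gives
\begin{equation}\label{GR}
\I_\nu(z)=\frac{\det\big(z_i^{(m-j)/2}I_{\nu+m-j}(2\sqrt{z_i})\big)_{i,j}}{\prod_{i<j}(z_i-z_j)}.
\end{equation}

\subsection{The Dunkl kernel of type $B$}
Let $\sigma_i$ change the sign of $\xi_i$, let $\sigma_{ij}$ exchange $\xi_i$ and $\xi_j$, and let $\sigma_{ij}^+=\sigma_i\sigma_j\sigma_{ij}$. These reflections generate $W$. For $k_0\ge0$ and $k>0$, the operators
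\[
T_ih=\partial_ih+k_0\frac{h-h\circ\sigma_i}{\xi_i}+k\sum_{j\ne i}\Big(\frac{h-h\circ\sigma_{ij}}{\xi_i-\xi_j}+\frac{h-h\circ\sigma^+_{ij}}{\xi_i+\xi_j}\Big)
\]
commute, and $p(T)$ commutes with $W$ for every $W$-invariant polynomial $p$. There is a unique entire function $E(\cdot,\lambda)$ with $T_iE=\lambda_iE$ for all $i$ and $E(0,\lambda)=1$ (Dunkl 1991, Opdam 1993).

Put $J(\xi,\lambda)=|W|^{-1}\sum_wE(w\xi,\lambda)$. Up to a constant factor, $J(\cdot,\lambda)$ is the only $W$-invariant entire function $h$ such that $p(T)h=p(\lambda)h$ for all $W$-invariant polynomials $p$ (Opdam 1993). Its Jack expansion (Baker and Forrester 1998, R\"osler 2007) gives, with $\mathbf 1=(1,\dots,1)$,
\begin{equation}\label{JB}
J(r\mathbf 1,\lambda)=\f\Big(k_0+\tfrac12+k(m-1);\ \tfrac{r^2}{4}(\lambda_1^2,\dots,\lambda_m^2)\Big).
\end{equation}

\end{document}
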